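\documentclass[twoside]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\Ga}{\hat{\Gamma}}
\newcommand{\Si}{\hat{\Sigma}}
\newcommand{\M}{\hat{M}}
\newcommand{\Sg}{\hat{\mathcal{S}}}
\newcommand{\A}{\hat{A}}
\newcommand{\F}{\hat{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dir}{\hat{\mathcal{D}}}
\newcommand{\ps}{\vec{\sigma}\!\cdot\!\vec{p}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\begin{center}
{\large\bf Closed form of the third order gradient term in the determinant}\\[0.1cm]
{\large\bf of BCS-paired quarks at arbitrary temperature and density}\\[0.3cm]
{\bf (Derivation of the exact coefficients between the axial charges}\\
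{\bf and the Hopf invariant $\boldsymbol{\Pi_{3}(S^{2})=\mathsf{Z}}$ of the pair field.)}\\[0.3cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The leading mirror-odd term in the gradient expansion of the anomalous doubled quark determinant is derived in closed form. The result holds for every static spin-zero self-energy matrix, in any static non-Abelian gauge field, at every temperature $T>0$ and to all orders in the chemical potentials. No spectral gap is assumed, and the remainder is proved to be $O(L^{-2})$ for fields varying on the length $L$. The term consists of a Chern-Simons part and of a local three-form whose coefficients are two explicit, piecewise rational functions of eigenvalues. We apply it to the relation between axial charge and Hopf invariant of BCS quark pairs which was proposed by Mieck. For the isosinglet, colour-antitriplet pair with gap $\Delta$, a texture of Hopf invariant $\mathcal{H}$ carries the axial charge $\frac{2}{3}x(2x-1)\mathcal{H}$ and the conserved colour-axial charge $\frac{2}{3}(1+x+x^{2})\mathcal{H}$, where $x=\Delta^{2}/(\Delta^{2}+4\mu^{2})$ and the limit $L\to\infty$ is followed by $T\to0$. Both coefficients are also given for all $T>0$. The axial charge has no such term if all singular values of the pair matrix coincide.
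\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Topology of BCS quark pairs and anomalous terms of Fermi determinants}\label{s11}

Effective theories of the strong interaction inherit their topological terms from the quark determinant. The best known example is the baryon number of the Skyrme model, which is induced by the winding of a chiral field \cite{GW}. Mieck \cite{Mieck} has proposed an analogous relation for BCS quark pairs. He expands the anomalous doubled determinant to third order in gradients and identifies the resulting axial charge with a Hopf invariant of the pair field.

The argument of Ref.~\cite{Mieck} does not yet establish this relation. The pair field enters its final determinant (section 3.4 there) only through a similarity transformation $\hat{T}^{-1}(\ldots)\hat{T}$, so that it drops out on any finite grid. Moreover, the charge is evaluated for a single ansatz, with one field $f=|f|e^{i\phi}$ per colour (section 5.2 there). The density found is $d\sinh^{4}|f|\wedge d(d\phi)$, and this vanishes for smooth $f$ because $d(d\phi)$ is supported on the zeros of $f$.

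In this paper we keep the self-energy inside the determinant and calculate the third order term for all spin-zero self-energies at once. Paired quark matter combines three difficulties. The gaps are unequal, some quarks remain gapless, and the chemical potential does not commute with the pair field. The closest earlier results each exclude at least one of these features.

Salcedo \cite{Sal1} obtained the leading abnormal-parity term at $T=0$ for general, also time dependent, mass matrices. These have to be nonsingular, and a chemical potential counts there as a gradient. His finite temperature result \cite{Sal2} assumes equal, constant masses, as does Ref.~\cite{DR}. It is of first order in the axial potential, whose role is played by the quark chemical potential in the BCS problem. Stone and Lopes \cite{SL} derived the anomalous current of a single paired Weyl fermion. Choi and Ohmori \cite{CO} determined the topological response for general, nowhere degenerate mass matrices. Anomaly matching in colour superconductors fixes couplings of neutral mesons which are polynomial in the chemical potentials; see Ref.~\cite{AENS} for a recent account. The fermionic statistics of Hopf solitons has been derived for adjoint quarks \cite{BS} and for gapped superconductors \cite{RHV}. To our knowledge, neither the general formula nor the density dependent Hopf coefficients given below have appeared before.

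Our method uses several known ideas. We treat each Matsubara mode as a three dimensional fermion \cite{RW}, whose determinant contains a Chern-Simons term \cite{Red}. As in Ref.~\cite{Sal1}, we first calculate a covariant density in terms of ordered functions of matrices and then integrate it to an action. The remainder is estimated with the usual semiclassical parametrix \cite{DS}.

\subsection{The closed form of the action and the axial charges of a Hopf texture}\label{s12}

We state the results in advance; the precise definitions follow in section \ref{s2}. The one-particle Hamiltonian on a torus of side $L=1/h$ is
\begin{equation}\label{H}
\hat{H}_{h}=-ih\,\Ga\,\sigma^{j}\big(\pp_{j}+\A_{j}(y)\big)+\Si(y)\;,
\end{equation}
where $\Ga$ is the chirality, $\A$ the gauge field with field strength $\F$, and $\Si$ an arbitrary hermitian self-energy. Let $W_{h}(\omega)$ be the part of $\ln\det(i\omega-\hat{H}_{h})$ which is odd under reflection of the fields. It is governed by the non-hermitian matrix
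\begin{equation}\label{M}
\M=\Ga\,(\omega+i\Si)\;.
\end{equation}
For its eigenvalues $\kappa_{a}$ we put
\begin{equation}
\ve_{a}=\operatorname{sgn}\re\kappa_{a}\;;\qquad m_{a}=\ve_{a}\kappa_{a}\;;\qquad
\rho_{ab}=\frac{m_{a}-m_{b}}{m_{a}+m_{b}}\;,
\end{equation}
and define two totally symmetric functions
\begin{align}
C_{abc}&=\begin{cases}
\ve\,\rho_{ab}^{2}\,\rho_{bc}^{2}\,\rho_{ca}^{2}&\text{for }\ve_{a}=\ve_{b}=\ve_{c}=\ve\;,\\[4pt]
\ve\,\rho_{bc}^{2}\Big(1+\dfrac{4m_{a}(m_{b}+m_{c})}{(m_{a}+m_{b})(m_{a}+m_{c})}\Big)&\text{for }-\ve_{a}=\ve_{b}=\ve_{c}=\ve\;;
\end{cases}\label{C}\\[4pt]
E_{ab}&=\begin{cases}
\ve\,\rho_{ab}^{2}&\text{for }\ve_{a}=\ve_{b}=\ve\;,\\
-2(\kappa_{a}+\kappa_{b})/(m_{a}+m_{b})&\text{for }\ve_{a}=-\ve_{b}\;.
\end{cases}\label{E}
\end{align}
In sections \ref{s3} and \ref{s4} we prove, uniformly for $|\omega|\geq\pi T\geq h$,
\begin{align}
W_{h}(\omega)&=\W(\omega)+O(h^{2}\omega^{-2})\;;\label{main1}\\
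\W(\omega)&=\frac{i}{8\pi}\int_{[0,1]\times\mathbb{T}^{3}}\big(\tr\F_{+}^{2}-\tr\F_{-}^{2}\big)+\int_{\mathbb{T}^{3}}\Theta\;;\label{main2}\\
\Theta&=\frac{i}{72\pi}\Big(\sum_{a,b,c}C_{abc}\,B_{ab}B_{bc}B_{ca}-3\sum_{a,b}E_{ab}\,B_{ab}F_{ba}\Big)\;.\label{main3}
\end{align}
Products of forms are wedge products. The forms $B_{ab}$ and $F_{ab}$ are the connection and the field strength in an eigenframe of $\M$. The $\F_{\pm}$ are the curvatures of the two bundles on which $\Ga(\omega+it\Si)$, $t\in[0,1]$, has eigenvalues of positive and of negative real part.

In section \ref{s5} we evaluate (\ref{main2}) for massless up and down quarks with a colour-antitriplet pair field of modulus $\Delta$. Let its direction vary in a fixed two dimensional colour subspace, so that it defines a map to $S^{2}$ with Hopf invariant $\mathcal{H}$. For $L\to\infty$, followed by $T\to0$, we obtain
\begin{equation}\label{main4}
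Q_{5}=\frac{2}{3}\,x\,(2x-1)\;\mathcal{H}\;;\qquad
\widetilde{Q}_{5}=\frac{2}{3}\,(1+x+x^{2})\;\mathcal{H}\;;\qquad
x=\frac{\Delta^{2}}{\Delta^{2}+4\mu^{2}}\;.
\end{equation}
Here $Q_{5}$ is the axial charge, and $\widetilde{Q}_{5}$ is its combination with an axial colour charge which the texture conserves. The coefficients do not depend on the shape of the texture. Their values at $T>0$ follow from (\ref{K}).

\section{The Fermi determinant with a general spin-zero self-energy}\label{s2}

\subsection{Definitions}\label{s21}

We use the scaled coordinate $y\in\mathbb{T}^{3}=\mathsf{R}^{3}/\mathsf{Z}^{3}$. Each two-component quark field $\psi$ is doubled to $\Psi=(\psi,\,i\sigma^{2}\psi^{*})$, and the many-body Hamiltonian is $\frac{1}{2}\int\Psi^{\dag}\hat{H}_{h}\Psi$ with (\ref{H}). The Pauli matrices $\sigma^{j}$ act on spin. The matrices $\Ga$, $\A_{j}$ and $\Si$ act on all other indices, i.e.\ on flavour, colour, chirality and the doubling; their finite dimension is arbitrary. We only assume that the fields are smooth and that
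\begin{equation}
\Ga=\Ga^{\dag}=\Ga^{-1}=\text{const.}\;;\qquad \A_{j}^{\dag}=-\A_{j}\;;\qquad[\A_{j},\Ga]=0\;;\qquad\Si^{\dag}=\Si\;.
\end{equation}
Thus $\Si$ may contain all spin-zero pair fields, scalar and pseudoscalar masses and chemical potentials. The physical vector potential $h\A_{j}$ counts as one gradient. We write
\begin{equation}
\A=\A_{j}dy^{j}\;;\qquad\F=d\A+\A^{2}\;;\qquad D\M=d\M+[\A,\M]\;;\qquad\Dir=\sigma^{j}(\pp_{j}+\A_{j})\;.
\end{equation}
The symbols $\tr$, $\tr_{\sigma}$ and $\Tr$ denote the internal trace, the spin trace and the full Hilbert space trace.

With (\ref{M}), each frequency gives a three dimensional Dirac operator,
\begin{equation}\label{fact}
i\omega-\hat{H}_{h}=i\Ga\,(h\Dir+\M)\;.
\end{equation}
We call a matrix \emph{admissible} if it has no eigenvalue on the imaginary axis. The matrix (\ref{M}) is admissible for every real $\omega\neq0$, because $i\Ga(ik+\M)=i\omega-(k\Ga+\Si)$ is invertible for real $k$. This is the reason why no gap is needed.

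\subsection{The mirror-odd part of the determinant}\label{s22}

The reflection $y\to-y$ shows that $\hat{H}_{-h}$ is unitarily equivalent to the Hamiltonian of the mirror image of the fields. The fourth power of $\hat{G}_{h}=(i\omega-\hat{H}_{h})^{-1}$ is of trace class, and $\pp_{\omega}^{4}\ln\det(i\omega-\hat{H}_{h})=-6\Tr\hat{G}_{h}^{4}$ needs no regularization. We fix the integration constants by decay at infinity and define, for $\pm\omega>0$,
\begin{align}
W_{h}(\omega)&=-\frac{1}{2}\int_{\omega}^{\pm\infty}d\omega'\,(\omega'-\omega)^{3}\,\big[\Tr\hat{G}_{h}^{4}(\omega')-\Tr\hat{G}_{-h}^{4}(\omega')\big]\;;\label{Wdef}\\
\Omega^{\rm odd}&=-\frac{T}{2}\sum_{n}W_{h}(\omega_{n})\;;\qquad\omega_{n}=(2n+1)\pi T\;.\label{Odef}
\end{align}
Convergence is shown in section \ref{s3}. The quantity $\Omega^{\rm odd}$ is half the difference between the grand potentials of the configuration and of its mirror image. It depends only on the spectra and is therefore invariant under small and large gauge transformations. Gauge invariant charges follow by differentiation with respect to chemical potentials. We also note that $W_{h}(-\omega)=W_{h}(\omega)^{*}$.

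\section{Gradient expansion with an estimate of the remainder}\label{s3}

\subsection{Expansion of the resolvent on plane waves}\label{s31}

We first take $\omega=\pm1$ and $0<|h|\leq1$, so that $\hat{R}=(h\Dir+\M)^{-1}$ has norm at most one and $\hat{G}_{h}=-i\hat{R}\Ga$. A function $a(y,p)$ is said to be of order $-j$ if $|\pp_{y}^{\beta}\pp_{p}^{\gamma}a|\leq c_{\beta\gamma}(1+|p|)^{-j-|\gamma|}$. The local propagator
\begin{equation}\label{r}
r=(i\ps+\M)^{-1}=(\M-i\ps)\,(p^{2}+\M^{2})^{-1}
\end{equation}
is of order $-1$, uniformly for $\Si$ in bounded sets of smooth functions. For a plane wave $e_{p}=e^{ip\cdot y/h}$, $p\in2\pi h\mathsf{Z}^{3}$, and a smooth spinor $v$ one has $(h\Dir+\M)\,e_{p}rv=e_{p}(v+h\Dir rv)$. Iteration gives the exact identity
\begin{equation}\label{iter}
\hat{R}\,e_{p}v=e_{p}\sum_{n=0}^{4}h^{n}\,r(-\Dir r)^{n}v+h^{5}\,\hat{R}\,e_{p}(-\Dir r)^{5}v\;,
\end{equation}
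where the derivatives act on everything to their right.

We apply (\ref{iter}) four times, starting from a constant spinor. The coefficient of $h^{n}$, $n\leq4$, in $\hat{G}_{h}^{4}e_{p}v$ is $e_{p}$ times a function of order $-4-n$. Each remaining term contains at least five powers of $h$ and five factors $r$, followed by bounded operators. Its norm is at most $c\,|h|^{5}(1+|p|)^{-5}$, and its sum over $p$ is $O(h^{2})$. In the explicit terms, Poisson summation replaces $\sum_{p}$ by $|h|^{-3}\int d^{3}p/(2\pi)^{3}$, with an error smaller than any power of $h$.

General frequencies are reduced to this case by
\begin{equation}
\hat{G}_{h}(\omega;\Si)=|\omega|^{-1}\,\hat{G}_{h/|\omega|}(\pm1;\Si/|\omega|)\;,
\end{equation}
since $\Si/|\omega|$ stays bounded for $|\omega|\geq\pi T$. Hence
\begin{equation}\label{exp}
\Tr\hat{G}_{h}^{4}(\omega)=|h|^{-3}\sum_{n=0}^{4}h^{n}\,\tau_{n}(\omega)+O(h^{2}\omega^{-6})\;,
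\end{equation}
with the same $\tau_{n}$ for both signs of $h$. The same proof applies to the variation $\delta\Tr\hat{G}_{h}^{4}=4\Tr[\delta\Si\,\hat{G}_{h}^{5}]$. Therefore (\ref{exp}) and its consequences may be differentiated with respect to chemical potentials.

The even orders cancel in (\ref{Wdef}). Each term of $\tau_{n}$ carries $n$ vector indices on derivatives and gauge fields. After the spin trace and the momentum integral, these indices are contracted with a rotation invariant tensor. Consequently $\tau_{1}=0$, and in $\tau_{3}$ the tensor is proportional to $\epsilon^{ijk}$.

Let $\rr=\sum_{n}h^{n}r^{(n)}$, with $r^{(n)}=r(-\Dir r)^{n}1$, be the formal symbol of $\hat{R}$. It is defined for every admissible field $\M$. Since $r^{(3)}$ is of order $-4$, the matrix-valued three-form
\begin{equation}\label{rho}
\hat{\varrho}=d^{3}y\int\frac{d^{3}p}{(2\pi)^{3}}\,\tr_{\sigma}r^{(3)}
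\end{equation}
converges absolutely. The identity $\pp_{\omega}^{3}\hat{G}_{h}=6i\,\hat{G}_{h}^{4}$ holds order by order, so that
\begin{equation}\label{tau3}
-6\,\tau_{3}(\omega)=\pp_{\omega}^{3}\int_{\mathbb{T}^{3}}\tr\big[\Ga\,\hat{\varrho}\big]\;.
\end{equation}

\subsection{The covariant density of third order}\label{s32}

Formal symbols are multiplied by the rule
\begin{equation}\label{star}
a\circ b=\sum_{\gamma}\frac{(-ih)^{|\gamma|}}{\gamma!}\,(\pp_{p}^{\gamma}a)\,(\pp_{y}^{\gamma}b)\;,
\end{equation}
and $\rr$ is the two-sided inverse of $i\ps+\M+h\sigma^{k}\A_{k}$. A gauge transformation changes $\rr$ to $\hat{U}^{-1}\circ\rr\circ\hat{U}$. At third order, the terms with $\gamma\neq0$ are momentum divergences of functions of order $-3$, and they integrate to zero. Thus $\hat{\varrho}$ is gauge covariant, and we may set $\A=0$ at the point under consideration.

The contraction with $\epsilon^{ijk}$ removes all second derivatives of a field and all second momentum derivatives of a single propagator. Up to such terms, the equation $\rr\circ(i\ps+\M+h\sigma^{k}\A_{k})=1$ reads
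\begin{equation}\label{rec}
\rr=r+ih\,\frac{\pp\rr}{\pp p_{j}}\,\big(\pp_{j}\M+h\,\sigma^{k}\pp_{j}\A_{k}\big)\,r\;.
\end{equation}
The third order consists of three insertions of $\pp\M$, with factor $i^{3}$, or of one insertion each of $\pp\M$ and $\pp\A$, with factor $i^{2}$. We write $\sigma^{k}=i\,\pp r_{*}/\pp p_{k}$ with $r_{*}=-i\ps$. All terms then have the common factor $-i/(6\cdot8\pi^{3})$ and a momentum integral of the form
\begin{equation}\label{cocycle}
\int_{\mathsf{R}^{3}}\tr_{\sigma}\big[dr_{0}\,dr_{1}\,dr_{2}\;r_{3}\big]\;;\qquad
r_{j}=\kappa_{j}f_{j}+v_{j}\;;\quad v_{j}=-i\ps\,f_{j}\;;\quad f_{j}=\frac{1}{p^{2}+\kappa_{j}^{2}}\;.
\end{equation}
Here $\kappa_{j}$ is the eigenvalue of $\M$ in the $j$-th propagator, and $d$ acts in momentum space. The factor $r_{*}$ corresponds to $f_{*}=1$, $\kappa_{*}=0$.

Terms with an even number of $v$'s vanish under $p\to-p$, and terms with a single $v$ have zero trace. Hence exactly one factor contributes its scalar part. If this is the $j$-th one, partial integration removes the differential from it and gives the sign $(-1)^{3-j}$. For the other three factors one has
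\begin{equation}
\tr_{\sigma}[dv_{a}\,dv_{b}\,dv_{c}]=-\frac{4}{p^{2}}\,\frac{d}{dp}\big(p^{3}f_{a}f_{b}f_{c}\big)\;d^{3}p\;.
\end{equation}
A radial partial integration with $df_{j}/dp=-2pf_{j}^{2}$ then shows that (\ref{cocycle}) equals $16\pi\,\G_{0123}$, where
\begin{equation}\label{G}
\G_{0123}=\int_{-\infty}^{\infty}dp\;p^{4}f_{0}f_{1}f_{2}f_{3}\sum_{j=0}^{3}(-1)^{j}\kappa_{j}f_{j}\;.
\end{equation}
All boundary terms vanish, also when one factor is $r_{*}$. We obtain
\begin{equation}\label{rho2}
\hat{\varrho}=-\frac{i}{3\pi^{2}}\Big(\G_{0123}\,(D\M)^{3}+\G_{01*2}\,D\M\,\F+\G_{0*12}\,\F\,D\M\Big)\;.
\end{equation}
In an eigenframe, the $(a,d)$ element of the first term is $\sum_{b,c}\G_{abcd}(D\M)_{ab}(D\M)_{bc}(D\M)_{cd}$, and similarly for the others. For non-diagonalizable $\M$ the matrices are inserted in this order under the integral (\ref{G}).

\subsection{Integrability of the density}\label{s33}

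The one-form $\delta\M\mapsto\int\tr[\delta\M\,\hat{\varrho}]$ on the space of admissible fields is closed. To see this, we use $\delta\rr=-\rr\circ\delta\M\circ\rr$. The variation $\delta_{2}$ of $\int\tr[\delta_{1}\M\,\hat{\varrho}]$ is then the third order part of
\begin{equation}
-\int d^{3}y\int\frac{d^{3}p}{(2\pi)^{3}}\;\tr\tr_{\sigma}\big[(\delta_{1}\M\,\rr)\circ(\delta_{2}\M\,\rr)\big]\;.
\end{equation}
This part of the integrand is of order $-5$. In (\ref{star}) we can therefore move all momentum derivatives to the second factor and all coordinate derivatives to the first one, without boundary terms. Together with the cyclicity of the trace, this exchanges $\delta_{1}\M$ and $\delta_{2}\M$, as required.

We now put $\M_{t}=\Ga(\omega+it\Si)$ and define
\begin{equation}\label{Wint}
\W(\omega)=\int_{0}^{1}dt\int_{\mathbb{T}^{3}}\tr\big[\pp_{t}\M_{t}\;\hat{\varrho}(\M_{t})\big]\;.
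\end{equation}
Each term of (\ref{rho2}) contains $D\M$, so that $\hat{\varrho}$ vanishes for constant multiples of $\Ga$. Closedness thus gives $\pp_{\omega}\W=\int\tr[\Ga\hat{\varrho}]$, and (\ref{tau3}) becomes $-6\tau_{3}=\pp_{\omega}^{4}\W$.

The kernels in (\ref{rho2}) are homogeneous of degree $-4$ or $-2$. On each half line, $\W$ is therefore $\omega^{-2}$ times a function which is smooth in $1/\omega$ up to $1/\omega=0$. We insert (\ref{exp}) into (\ref{Wdef}) and integrate by parts four times. This proves (\ref{main1}) with $\W$ given by (\ref{Wint}), and also the absolute convergence of (\ref{Odef}),
\begin{equation}\label{Ores}
\Omega^{\rm odd}=-\frac{T}{2}\sum_{n}\W(\omega_{n})+O(L^{-2})\;.
\end{equation}

\section{Integration of the density to an effective action}\label{s4}

It remains to show that (\ref{Wint}) equals (\ref{main2}). Let $\Sg_{t}=\operatorname{sgn}\re\M_{t}$ be the difference of the spectral projectors of $\M_{t}$ for the right and left half planes. It is smooth in $(t,y)$, and we write $\Sg=\Sg_{1}$. All matrices
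\begin{equation}
(1-s)\,\Sg_{t}+s\,\M_{t}\;;\qquad s,t\in[0,1]\;,
\end{equation}
are admissible, and for $t=0$ they are constant multiples of $\Ga$. By closedness, the path in (\ref{Wint}) can be replaced by the path $\Sg_{t}$, followed by the straight line from $\Sg$ to $\M$. We treat the straight line first.

\subsection{Variation of the eigenvalues in a fixed eigenframe}\label{s41}

Suppose that $\M=\hat{V}\operatorname{diag}(\kappa_{a})\hat{V}^{-1}$ has simple eigenvalues near a point, and put
\begin{equation}
B=\hat{V}^{-1}(d+\A)\hat{V}\;;\qquad F=\hat{V}^{-1}\F\hat{V}\;;\qquad
(D\M)_{ab}=\delta_{ab}\,d\kappa_{a}+(\kappa_{b}-\kappa_{a})B_{ab}\;.
\end{equation}
Along the straight line only the eigenvalues change, so that only the diagonal elements $\varrho_{aa}$ are needed.

The kernel $\G_{abca}$ is antisymmetric in $b$ and $c$. Hence the terms with $b=c$ vanish, and those with $b=a$ cancel those with $c=a$. For the terms with a field strength, the integral $\int dp\,p^{4}f_{a}^{2}f_{b}^{2}=\pi/[2(m_{a}+m_{b})^{3}]$ gives
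\begin{equation}
\G_{a*ba}=-\G_{ab*a}=\frac{\pi\,\kappa_{b}}{2(m_{a}+m_{b})^{3}}\;,
\end{equation}
and the two contributions with $b=a$ cancel again. All differentials $d\kappa_{a}$ have now disappeared. With $V_{abc}=(\kappa_{a}-\kappa_{b})(\kappa_{b}-\kappa_{c})(\kappa_{c}-\kappa_{a})$ we are left with
\begin{equation}\label{diag}
\varrho_{aa}=\frac{i}{3\pi^{2}}\sum_{b,c}V_{abc}\,\G_{abca}\,B_{ab}B_{bc}B_{ca}
-\frac{i}{6\pi}\sum_{b}\frac{\kappa_{b}(\kappa_{a}-\kappa_{b})}{(m_{a}+m_{b})^{3}}\big(B_{ab}F_{ba}+B_{ba}F_{ab}\big)\;.
\end{equation}
The functions (\ref{C}) and (\ref{E}) are primitives of these coefficients,
\begin{equation}\label{prim}
\frac{\pp C_{abc}}{\pp\kappa_{a}}=\frac{8}{\pi}\,V_{abc}\,\G_{abca}\;;\qquad
\frac{\pp E_{ab}}{\pp\kappa_{a}}=\frac{4\kappa_{b}(\kappa_{a}-\kappa_{b})}{(m_{a}+m_{b})^{3}}\;.
\end{equation}
These two identities are verified in appendix \ref{sa}. They show that $\varrho_{aa}=\pp\Theta/\pp\kappa_{a}$ at fixed $B$ and $F$, with $\Theta$ from (\ref{main3}). Since $C$ and $E$ vanish when all $m_{a}=1$, we find pointwise
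\begin{equation}\label{line}
\int_{0}^{1}ds\;\tr\big[(\M-\Sg)\;\hat{\varrho}\big((1-s)\Sg+s\M\big)\big]=\Theta\;.
\end{equation}

The left side of (\ref{line}) is a smooth function of $\M$, $D\M$ and $\F$ for all admissible $\M$. Matrices with simple eigenvalues are dense, so $\Theta$ has a unique smooth extension and (\ref{line}) holds everywhere. The quotients $C_{abc}/V_{abc}$ and $E_{ab}/(\kappa_{a}-\kappa_{b})$ are holomorphic and vanish when two eigenvalues coincide. For a diagonalizable matrix with multiple eigenvalues, the corresponding terms of (\ref{main3}) are therefore simply omitted.

\subsection{The Chern-Simons term of the spectral bundles}\label{s42}

On the path $\Sg_{t}$ all eigenvalues are $\pm1$, and every derivative of $\Sg_{t}$ anti-commutes with $\Sg_{t}$. Under the trace with $\pp_{t}\Sg_{t}$, the alternating sum of the $\kappa_{j}$ in (\ref{G}) is thus $4\kappa_{0}$ in the cubic term and $3\kappa_{0}$ in the other two. The integrals
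\begin{equation}
\int_{-\infty}^{\infty}\frac{p^{4}\,dp}{(1+p^{2})^{5}}=\frac{3\pi}{128}\;;\qquad
\int_{-\infty}^{\infty}\frac{p^{4}\,dp}{(1+p^{2})^{4}}=\frac{\pi}{16}
\end{equation}
then yield
\begin{equation}\label{cs1}
\tr\big[\pp_{t}\Sg_{t}\,\hat{\varrho}(\Sg_{t})\big]=\frac{i}{32\pi}\tr\Big[\Sg_{t}\,\pp_{t}\Sg_{t}\Big((D\Sg_{t})^{3}+2\,D\Sg_{t}\,\F+2\,\F\,D\Sg_{t}\Big)\Big]\;.
\end{equation}

On $[0,1]\times\mathbb{T}^{3}$, oriented by $dt\,d^{3}y$, we project the connection $d+\A$ with $\frac{1}{2}(1\pm\Sg_{t})$. In terms of $\hat{X}=D\Sg_{t}+dt\,\pp_{t}\Sg_{t}$, the resulting curvatures satisfy
\begin{align}
\F_{+}\oplus\F_{-}&=\tfrac{1}{2}\big(\F+\Sg_{t}\F\Sg_{t}\big)+\tfrac{1}{4}\hat{X}^{2}\;;\\
\tr\F_{+}^{2}-\tr\F_{-}^{2}&=\tr\big[\Sg_{t}\big(\tfrac{1}{16}\hat{X}^{4}+\tfrac{1}{2}\hat{X}^{2}\F\big)\big]\;.\label{cs2}
\end{align}
The term quadratic in $\F$ is absent because it contains no $dt$. The coefficient of $dt$ in $\tr[\Sg_{t}\hat{X}^{4}]$ is $4\tr[\Sg_{t}\pp_{t}\Sg_{t}(D\Sg_{t})^{3}]$, and in $\tr[\Sg_{t}\hat{X}^{2}\F]$ it is $\tr[\Sg_{t}\pp_{t}\Sg_{t}(D\Sg_{t}\F+\F D\Sg_{t})]$. Hence (\ref{cs1}) is $i/8\pi$ times the coefficient of $dt$ in (\ref{cs2}). Together with (\ref{line}), this completes the proof of (\ref{main1}--\ref{main3}).

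Two consequences will be used below. First, for $\F=0$ one has $\tr\F_{+}^{2}+\tr\F_{-}^{2}=\frac{1}{16}\tr\hat{X}^{4}=0$. The first term of (\ref{main2}) is then
\begin{equation}\label{cs3}
\W_{\rm CS}=-\frac{i}{4\pi}\int_{\mathbb{T}^{3}}\tr\Big[B_{-}\,dB_{-}+\tfrac{2}{3}B_{-}^{3}\Big]\bigg|_{t=0}^{t=1}\;,
\end{equation}
where $B_{-}$ is the connection of the negative bundle in a frame which is smooth on all of $[0,1]\times\mathbb{T}^{3}$. Second, a constant term $-\mu\Ga$ in $\Si$ only adds $-it\mu$ to $\M_{t}$. It leaves $\Sg_{t}$ unchanged, so that $\W_{\rm CS}$ is independent of $\mu$ for any gauge field.

\section{Nontrivial topology of the pair field and the axial charge}\label{s5}

\subsection{Comparison to the Skyrme model and to a single paired Weyl fermion}\label{s51}

The examples share the following notation for $\omega>0$,
\begin{equation}\label{not}
z=\nu+i\omega\;;\qquad\zeta=\sqrt{z^{2}-\Delta^{2}}\;,\quad\im\zeta>0\;;\qquad\lambda=\frac{1}{2}\Big(1-\frac{z}{\zeta}\Big)\;.
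\end{equation}
Let $\tau_{1},\tau_{3}$ be Pauli matrices in an internal two dimensional space. For $\Ga=\tau_{3}$ and $\Si=-\mu\tau_{3}-\nu+\Delta\tau_{1}$, the matrix $\M$ has the eigenvalues $\kappa_{\pm}=-i(\mu\pm\zeta)$ with $\ve_{\pm}=\pm1$. The eigenvector for $\kappa_{-}$ is $(\Delta/(z+\zeta),\,1)$. The upper left elements of the projectors for $\kappa_{-}$ and $\kappa_{+}$ are $\lambda$ and $1-\lambda$. We first check the normalizations against two known results.

For the Skyrme model we take $\mu=0$, $\A=0$, and replace $\Delta\tau_{1}$ by the off-diagonal mass blocks $\Delta\hat{U}$, $\Delta\hat{U}^{\dag}$ with a unitary field $\hat{U}$. There are only two eigenvalues, so that $\Theta=0$. The connection is $B_{-}=\lambda\,\hat{U}^{\dag}d\hat{U}$, and (\ref{cs3}) gives
\begin{equation}
\W=\frac{i}{4\pi}\Big(\lambda^{2}-\frac{2}{3}\lambda^{3}\Big)\int\tr(\hat{U}^{\dag}d\hat{U})^{3}\;.
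\end{equation}
These fields are not doubled, so the fermion number is $T\sum_{n}\pp_{\nu}\W$. For $T\to0$ and $\nu=0$ it tends to $\pi^{-1}\re(i\W)$ at $z=i0$, where $\lambda=\frac{1}{2}$. The result $-(24\pi^{2})^{-1}\int\tr(\hat{U}^{\dag}d\hat{U})^{3}$ is the winding number of Ref.~\cite{GW}.

For a single paired Weyl fermion we take $\nu=0$, constant $\Delta$ and $\A=ia\,\tau_{3}$ with a real one-form $a$. Then $E_{+-}=-2\mu/\zeta$ and $B_{+-}F_{-+}+B_{-+}F_{+-}=2\Delta^{2}\zeta^{-2}\,a\,da$, so that
\begin{equation}
\Theta=-\frac{\mu\,\Delta^{2}}{6\pi\,(\omega^{2}+\Delta^{2})^{3/2}}\;a\,da\;.
\end{equation}
The particle number $-\pp_{\mu}\Omega^{\rm odd}$ tends to $-(12\pi^{2})^{-1}\int a\,da$ for $T\to0$. Up to the orientation convention, this is the topological term in Eq.~(86) of Ref.~\cite{SL}.

\subsection{The Hopf invariant of colour-antitriplet BCS pairs}\label{s52}

We now consider massless up and down quarks with $\A=0$ and with the isosinglet, colour-antitriplet pair matrix \cite{ARW,RSSV}
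\begin{equation}\label{pair}
\hat{\Delta}_{fa,gb}=\epsilon_{fg}\,\epsilon_{abc}\,\Delta(y)\,\varphi_{c}(y)\;;\qquad\Delta>0\;;\quad\varphi^{\dag}\varphi=1\;.
\end{equation}
Let $\hat{H}_{h}$ describe the right-handed quarks. The left-handed quarks have the same pair field up to a constant phase and are described by $\hat{H}_{-h}$. We give the colours 1 and 2 the chemical potential $\mu+\nu$ and the colour 3 the chemical potential $\mu-\nu$. In terms of the quark numbers $N_{a}$ of the three colours, the two axial charges are
\begin{equation}\label{Qdef}
\begin{aligned}
Q_{5}&=(N_{1}+N_{2}+N_{3})_{R}-(N_{1}+N_{2}+N_{3})_{L}=-2\,\pp_{\mu}\Omega^{\rm odd}\;;\\
\widetilde{Q}_{5}&=(N_{1}+N_{2}-N_{3})_{R}-(N_{1}+N_{2}-N_{3})_{L}=-2\,\pp_{\nu}\Omega^{\rm odd}\;.
\end{aligned}
\end{equation}

In this subsection we take $\varphi_{3}=0$. Every pair then contains exactly one quark of colour 3, so that $\widetilde{Q}_{5}$ is conserved. The ratio $\varphi_{1}/\varphi_{2}$ defines a map to $S^{2}$, whose Hopf invariant is the integer \cite{Wh}
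\begin{equation}\label{hopf}
\mathcal{H}=\int_{\mathbb{T}^{3}}\mathfrak{h}\;;\qquad\mathfrak{h}=\frac{\alpha\,d\alpha}{4\pi^{2}}\;;\qquad\alpha=\varphi^{\dag}d\varphi\;.
\end{equation}
This formula fixes our sign convention. Such textures of a two-component condensate are familiar from Ref.~\cite{BFN}.

The Hamiltonian splits into four blocks. Two of them couple the colours 1, 2 of one flavour to the holes of colour 3 of the other flavour. Up to an irrelevant sign of $u$, they have
\begin{equation}\label{block}
\Ga=\operatorname{diag}(1,1,-1)\;;\qquad
\Si=-\mu\Ga-\nu+\Delta\begin{pmatrix}0&u\\u^{\dag}&0\end{pmatrix}\;;\qquad
u=\begin{pmatrix}-\varphi_{2}\\\varphi_{1}\end{pmatrix}\;,
\end{equation}
with $u^{\dag}du=\alpha$. The other two blocks are their particle-hole conjugates. These have the opposite spectrum and contribute $W_{h}(-\omega)$. With $\W$ calculated for (\ref{block}), relation (\ref{Ores}) becomes
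\begin{equation}\label{four}
\Omega^{\rm odd}=-4T\,\re\sum_{\omega_{n}>0}\W(\omega_{n})+O(L^{-2})\;.
\end{equation}

The direction $u$ and the hole form the two dimensional problem of section \ref{s51}. The orthogonal direction $u_{\perp}$ is the unpaired quark, which has the eigenvalue $\kappa_{0}=-i(\mu+z)$ with $\ve_{0}=+1$. Thus
\begin{equation}
m_{0}=-i(z+\mu)\;;\qquad m_{\pm}=-i(\zeta\pm\mu)\;,
\end{equation}
and the second line of (\ref{C}) gives
\begin{equation}\label{C3}
C\equiv C_{-0+}=\Big(\frac{z-\zeta}{z+\zeta+2\mu}\Big)^{2}\Big(1+\frac{2(\zeta-\mu)(z+\zeta+2\mu)}{\zeta\,(z+\zeta)}\Big)\;.
\end{equation}

We put $\theta=u_{\perp}^{\dag}du$, so that $u^{\dag}du_{\perp}=-\theta^{*}$ and $d\alpha=\theta^{*}\theta$. Each of the six products $B_{ab}B_{bc}B_{ca}$ with distinct indices equals
\begin{equation}
\lambda(1-\lambda)\;\theta\,\alpha\,(-\theta^{*})=-\lambda(1-\lambda)\,\alpha\,d\alpha\;,
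\end{equation}
up to a function of $\Delta$ times $d\Delta\,d\alpha$. Such additional terms contribute an exact form to $\Theta$.

The negative bundle is spanned by $(\Delta u/(z+\zeta),\,1)$, with $\Delta$ and $\nu$ multiplied by $t$ along the path. This frame is global and is constant at $t=0$. At $t=1$ its connection is $B_{-}=\lambda\alpha$ plus a function of $\Delta$ times $d\Delta$, and the latter part again contributes an exact form to (\ref{cs3}). Adding both terms of (\ref{main2}), we obtain
\begin{equation}\label{W3}
\W=-\frac{i}{12\pi}\int\big[3\lambda^{2}+\lambda(1-\lambda)\,C\big]\,\alpha\,d\alpha\;.
\end{equation}
The bracket is a total derivative with respect to the frequency (appendix \ref{sb}),
\begin{equation}\label{Y}
3\lambda^{2}+\lambda(1-\lambda)\,C=-Y'(z)\;;\qquad
Y(z)=\frac{(z-\zeta)^{2}\,(\zeta+\mu)}{2\zeta\,(z+\zeta+2\mu)}\;.
\end{equation}
Relations (\ref{four}), (\ref{W3}) and (\ref{Y}) give the Hopf term of the effective action for all $T>0$, $\mu$ and $\nu$,
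\begin{equation}\label{K}
\Omega^{\rm odd}=\int_{\mathbb{T}^{3}}K\big(\Delta(y)\big)\;\mathfrak{h}+O(L^{-2})\;;\qquad
K=\frac{4\pi T}{3}\sum_{\omega_{n}>0}\im Y'(\nu+i\omega_{n})\;.
\end{equation}
For constant $\Delta$ the leading term is $K\mathcal{H}$. The charges are then $Q_{5}=-2\mathcal{H}\,\pp_{\mu}K$ and $\widetilde{Q}_{5}=-2\mathcal{H}\,\pp_{\nu}K$, up to $O(L^{-2})$.

For $|\nu|<\Delta$, the function $Y'(\nu+i\omega)$ and its derivatives in $\mu$ and $\nu$ are continuous on $\omega\geq0$ and are $O(\omega^{-4})$ at infinity. For $T\to0$, the sum in (\ref{K}) and its derivatives therefore converge to integrals. Since $\int_{0}^{\infty}Y'\,d\omega=iY(\nu+i0)$, we find with appendix \ref{sb}
\begin{equation}\label{K0}
\lim_{T\to0}K=\frac{2}{3}\re Y(\nu+i0)=-\frac{\Delta^{2}(\mu+3\nu)+4\nu(\mu^{2}-\nu^{2})}{3\,\big[\Delta^{2}+4\mu(\mu+\nu)\big]}\;.
\end{equation}
Differentiation at $\nu=0$ yields
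\begin{equation}\label{Qres}
Q_{5}=\frac{2}{3}\,\frac{\Delta^{2}(\Delta^{2}-4\mu^{2})}{(\Delta^{2}+4\mu^{2})^{2}}\;\mathcal{H}\;;\qquad
\widetilde{Q}_{5}=\frac{2}{3}\,\frac{3\Delta^{4}+12\Delta^{2}\mu^{2}+16\mu^{4}}{(\Delta^{2}+4\mu^{2})^{2}}\;\mathcal{H}\;,
\end{equation}
which is (\ref{main4}).

At $\mu=0$ these charges are $Q_{5}=\frac{2}{3}\mathcal{H}$ and $\widetilde{Q}_{5}=2\mathcal{H}$, even if $\Delta$ depends on position. An integer quantization of the kind proposed in Ref.~\cite{Mieck} thus holds for the conserved charge at zero density. This particular value is of the type described by the adiabatic limit of $\eta$-invariants \cite{BC,Dai}, and we claim no novelty for it alone. With increasing density, $Q_{5}$ changes sign at $\mu=\Delta/2$ and then falls off as $-\mathcal{H}\Delta^{2}/6\mu^{2}$. The conserved charge does not disappear, but tends to $\frac{2}{3}\mathcal{H}$ in the BCS regime $\mu\gg\Delta$.

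\subsection{General pair fields and the winding number of the gauge vacuum}\label{s53}

The result for $Q_{5}$ extends to all directions $\varphi\in S^{5}$ in (\ref{pair}), with $\nu=0$. Only $\Theta$ contributes, because $\W_{\rm CS}$ is independent of $\mu$. For $\A=0$, the form $\Theta$ is the pull-back of a three-form on $\mathsf{C}^{3}\setminus\{0\}$. This three-form is invariant under constant colour and phase rotations, that is under $\mathrm{U}(3)$. The isotropy group $\mathrm{U}(2)$ fixes $d\Delta$ and $\alpha$ and acts on the remaining $\mathsf{C}^{2}$. On that space there is no invariant form of odd degree, and the invariant two-forms are multiples of $d\alpha$. Hence
\begin{equation}
\Theta=g_{1}(\Delta)\,\alpha\,d\alpha+g_{2}(\Delta)\,d\Delta\,d\alpha\;.
\end{equation}
The second term is exact, and $\pp_{\mu}g_{1}$ is fixed by the textures of section \ref{s52}. For every smooth field (\ref{pair}) we conclude
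\begin{equation}\label{gen}
Q_{5}=-2\int_{\mathbb{T}^{3}}\pp_{\mu}K\big(\Delta(y)\big)\;\mathfrak{h}+O(L^{-2})\;.
\end{equation}
In general $\int\mathfrak{h}$ is a real number. It interpolates between integers when a Hopf texture is unwound through the third colour direction.

We can also identify a class of pair fields without such a term. Consider massless quarks with any numbers of colours and flavours, a common chemical potential, $\A=0$, and the same spin-zero pair matrix $\hat{\Delta}$ for both chiralities. The eigenvalues of $\M$ are $-i\mu\pm(\omega^{2}+\Delta_{j}^{2})^{1/2}$, where the $\Delta_{j}$ are the singular values of $\hat{\Delta}$. For $\F=0$, a nonzero $\Theta$ requires three different eigenvalues. Therefore $Q_{5}=O(L^{-2})$ at all $T>0$ and $\mu$ if $\hat{\Delta}\hat{\Delta}^{\dag}$ is everywhere proportional to the unit matrix. The same holds if the Hamiltonian splits into fixed blocks with this property. The term (\ref{gen}) arises from the mixing of paired and unpaired quarks by the texture.

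Finally, gauge invariance connects these charges with instantons. Let $\hat{U}(y)$ take values in the $\mathrm{SU}(2)$ subgroup of the colours 1 and 2. A constant pair field with $\varphi_{3}=0$ in the vacuum $\A=\hat{U}^{-1}d\hat{U}$ is gauge equivalent to a texture with $\A=0$. Up to sign, its Hopf invariant is the winding number of $\hat{U}$ \cite{BW}. Thus $\mathcal{H}$ measures the winding of the pair field relative to the gauge vacuum. If the vacuum is shifted by the instanton number $N_{I}$ at fixed pair field, the equilibrium charges change by (\ref{Qres}) with $\mathcal{H}=\pm N_{I}$.

\section{Summary and conclusion}\label{s6}

We have reduced the third order, mirror-odd term of the quark determinant to the Chern-Simons functional of two spectral bundles and to the two functions (\ref{C}) and (\ref{E}). The formula is valid for all static spin-zero self-energies and gauge fields. It includes gapless quarks and arbitrary chemical potentials, and its error is $O(L^{-2})$ at every $T>0$. For two-flavour BCS pairs it establishes the proportionality between axial charge and Hopf invariant which was proposed in Ref.~\cite{Mieck}. The coefficients (\ref{K}) and (\ref{Qres}) are not integers in general, but explicit functions of temperature and density.

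The scope of these results is limited in the following respects. They concern the determinant in a given static background, and the limit $T\to0$ is taken after $L\to\infty$. Spin-one pair matrices, such as the particular ansatz of Ref.~\cite{Mieck}, are not covered. We have not calculated the mirror-even terms, and therefore make no statement about a Skyrme-Faddeev energy functional or about the stability of the textures. Since $\Pi_{3}(S^{5})=0$, their stability would require an additional mechanism which keeps the pair field in a two dimensional colour subspace.

\appendix

\section{Primitives of the momentum integrals}\label{sa}

We verify (\ref{prim}). Both $C$ and $E$ are odd under a change of sign of all eigenvalues, and the right sides of (\ref{prim}) are even. For $E_{12}$ it therefore suffices to take $\ve_{1}=+1$. If $\ve_{2}=+1$, then $\pp\rho_{12}^{2}/\pp m_{1}=4m_{2}(m_{1}-m_{2})/(m_{1}+m_{2})^{3}$. If $\ve_{2}=-1$, then $E_{12}=-2\rho_{12}$ has the derivative $-4m_{2}/(m_{1}+m_{2})^{2}$. Both agree with (\ref{prim}).

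For $C_{123}$ we abbreviate $a=m_{1}+m_{2}$, $b=m_{1}+m_{3}$ and $c=m_{2}+m_{3}$. The residue theorem gives
\begin{equation}
\int_{-\infty}^{\infty}dp\;p^{4}f_{1}f_{2}f_{3}=\pi\,\frac{m_{1}m_{2}+m_{1}m_{3}+m_{2}m_{3}}{abc}\;.
\end{equation}
We apply $-\pp/\pp m_{1}^{2}$ and compare with (\ref{G}),
\begin{equation}
I\equiv\frac{4}{\pi}\int_{-\infty}^{\infty}dp\;p^{4}f_{1}^{2}f_{2}f_{3}=\frac{c(a+b)-(a-b)^{2}}{a^{2}b^{2}c}\;;\qquad
\frac{8}{\pi}\,\G_{1231}=\Big(\frac{\pp}{\pp\kappa_{2}}-\frac{\pp}{\pp\kappa_{3}}\Big)I\;.
\end{equation}
Because of the symmetry in the indices 2 and 3, only three sign patterns $(\ve_{1},\ve_{2},\ve_{3})$ remain.

For the patterns $(\pm,+,+)$ we use
\begin{equation}
\frac{8}{\pi}\,\G_{1231}=(\pp_{a}-\pp_{b})I=\frac{4(m_{2}-m_{3})(m_{2}m_{3}-m_{1}^{2})}{a^{3}b^{3}c}\;;\qquad
\frac{\pp}{\pp m_{1}}\,\frac{m_{1}}{ab}=\frac{m_{2}m_{3}-m_{1}^{2}}{a^{2}b^{2}}\;.
\end{equation}
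In the case $(+,+,+)$ one has $\rho_{12}\rho_{13}=1-2c\,m_{1}/(ab)$ and $V_{123}=-ab\,\rho_{12}\rho_{13}(m_{2}-m_{3})$. Both sides of (\ref{prim}) are then equal to
\begin{equation}\label{case1}
-4\,\rho_{12}\rho_{13}\;\frac{(m_{2}-m_{3})^{2}(m_{2}m_{3}-m_{1}^{2})}{a^{2}b^{2}c}\;.
\end{equation}
In the case $(-,+,+)$ one has $\pp/\pp\kappa_{1}=-\pp/\pp m_{1}$ and $V_{123}=-ab\,(m_{2}-m_{3})$. Both sides are equal to (\ref{case1}) without the factor $\rho_{12}\rho_{13}$.

For the pattern $(+,+,-)$ one has $V_{123}=-(b-c)\,bc$ and
\begin{equation}
\frac{8}{\pi}\,\G_{1231}=(\pp_{a}+\pp_{b}+2\pp_{c})I=-\frac{2Z}{a^{3}b^{3}c^{2}}\;;\qquad
Z=c^{2}(a^{2}+ab+b^{2})-(a-b)^{2}(ab+ac+bc)\;.
\end{equation}
On the other hand $C_{123}=(b-c)^{2}\big[a^{-2}+2(b+c-a)/(abc)\big]$, and $\pp/\pp\kappa_{1}=\pp_{a}+\pp_{b}$ gives
\begin{equation}
\frac{\pp C_{123}}{\pp\kappa_{1}}=\frac{2(b-c)}{a^{3}b^{2}c}\Big[(a-b+c)\,b^{2}c+a\,(b+c-a)\big(2ab-(b-c)(a+b)\big)\Big]\;.
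\end{equation}
The square bracket multiplies out to $Z$, which proves (\ref{prim}) in the last case.

\section{Frequency integral of the Hopf coefficient}\label{sb}

The variable $n=z+\zeta$ satisfies
\begin{equation}
z-\zeta=\frac{\Delta^{2}}{n}\;;\quad2n\zeta=n^{2}-\Delta^{2}\;;\quad\frac{dn}{dz}=\frac{n}{\zeta}\;;\quad
\lambda=-\frac{\Delta^{2}}{2n\zeta}\;;\quad\lambda(1-\lambda)=-\frac{\Delta^{2}}{4\zeta^{2}}\;.
\end{equation}
Substitution into (\ref{C3}) and into the definition of $Y$ gives
\begin{align}
3\lambda^{2}+\lambda(1-\lambda)C&=\frac{\Delta^{4}}{4n^{2}\zeta^{2}}\Big[3-\frac{\Delta^{2}}{(n+2\mu)^{2}}-\frac{2\Delta^{2}}{n(n+2\mu)}+\frac{4\mu\Delta^{2}}{(n^{2}-\Delta^{2})(n+2\mu)}\Big]\;;\label{b1}\\
Y&=\frac{\Delta^{4}}{2n(n^{2}-\Delta^{2})}\Big[1-\frac{\Delta^{2}}{n(n+2\mu)}\Big]\;.\label{b2}
\end{align}
The derivative $-dY/dn$ of (\ref{b2}) is $\Delta^{4}/[2n^{2}(n^{2}-\Delta^{2})]$ times the square bracket of (\ref{b1}). Multiplication by $dn/dz$ proves (\ref{Y}).

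For real $z$ with $|z|<\Delta$, the root $\zeta$ is imaginary. The real part of $Y$ is then its average over the two signs of $\zeta$. With $(z+2\mu)^{2}-\zeta^{2}=\Delta^{2}+4\mu(\mu+z)$ we obtain
\begin{align}
\re Y&=\frac{(z-\zeta)^{2}(\zeta+\mu)(z-\zeta+2\mu)+(z+\zeta)^{2}(\zeta-\mu)(z+\zeta+2\mu)}{4\zeta\,[\Delta^{2}+4\mu(\mu+z)]}\nonumber\\
&=\frac{4z(z^{2}-\mu^{2})-\Delta^{2}(\mu+3z)}{2\,[\Delta^{2}+4\mu(\mu+z)]}\;,
\end{align}
which yields (\ref{K0}) for $z=\nu$.

\end{document}
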